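\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}

\begin{document}

\title[Nuclear operator systems inside the injective envelope]
{Nuclear operator systems inside\\ the injective envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable operator system $S$ is exact if and only if there is a
nuclear operator system between $S$ and its injective envelope. This establishes the
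operator system form of a conjecture made by Ozawa for C*-algebras. In
order-theoretic terms, every separable exact operator system is order dense in an
exact operator system that satisfies Wittstock's matricial Riesz separation property
at all matrix levels. The corresponding statement for operator spaces follows.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{operator system} is a closed selfadjoint subspace of a unital C*-algebra
containing the unit. The operator systems that embed in commutative C*-algebras are
the spaces $A(K)$ of continuous affine functions on compact convex sets, and the
program of noncommutative order proposed by Effros \cite{effros} asks which parts of
classical convexity theory survive without commutativity. A central part of the
classical theory concerns Choquet simplices, which are the sets $K$ for which $A(K)$
has the Riesz separation property. Lupini \cite{lupini} showed that an operator system
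$S$ has the weak expectation property precisely when every $M_q(S)$ has the
\emph{matricial Riesz separation property} of Wittstock \cite{wittstock}. Among
\emph{exact} operator systems, this order-theoretic condition therefore singles out the
\emph{nuclear} ones. Their matrix state spaces are noncommutative Choquet simplices
in the sense of Kennedy and Shamovich \cite{ks}.

It is natural to ask next whether an operator system that fails Riesz separation can
be completed to one that satisfies it. A completion should add only elements whose
order relations are controlled by the original space, and it should remain in the
exact class. In the commutative case there is a simple answer: $A(K)$ is order dense
in the algebra of continuous functions on the closure of the extreme boundary of $K$.
This algebra is the C*-envelope of $A(K)$. The C*-envelope of an exact operator
system, however, need not be nuclear, or even exact \cite{kw}.

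In the noncommutative case the two requirements have been met separately. Hamana's
\emph{injective envelope} $I(S)$ is the largest essential extension of $S$
\cite{hamana}. It has the matricial Riesz separation property, but it is usually far
from exact; the injective envelope of the compact operators is $B(\ell^2)$. On the
other hand, Kirchberg proved that every separable exact C*-algebra embeds in the Cuntz
algebra $\mathcal{O}_2$ \cite{kp}. Separable exact operator spaces and operator
systems likewise embed in nuclear ones \cite{eor,lupini-fraisse}. These theorems give
no control on the elements that are added.

Ozawa \cite{ozawa} conjectured that one can have both: for every separable exact
C*-algebra $A$ there should be a nuclear C*-algebra between $A$ and $I(A)$. He proved
this for the reduced C*-algebras of free groups. Kalantar and Kennedy \cite{kk}
proved it for the reduced C*-algebras of all exact discrete groups, by means of the
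Furstenberg boundary. In both cases the nuclear algebra is the crossed product by a
boundary action.

The main result of this paper is that the conjecture holds in the category of
operator systems, with no further hypothesis. Precisely, \emph{every separable exact
operator system $S$ is contained in a nuclear operator system $N\subset I(S)$}.
Equivalently, every injective operator system containing $S$ contains a nuclear one
that contains $S$. The inclusion $S\subset N$ is rigid, and it is order dense in the
matricial sense of Definition \ref{Definition:dense}. Thus $N$ is a completion of the
kind described above, and the existence of such a completion characterizes exactness.

The theorem applies in particular to every separable exact C*-algebra $A$, and $N$ is
then an $A$-bimodule. We do not prove that $N$ can be chosen to be closed under
multiplication, so Ozawa's conjecture in its original form is not settled here. For
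operator systems such a strengthening is false, by an example of Kirchberg and
Wassermann \cite{kw}. For C*-algebras it would imply a weak form of a positive answer
to the AF embedding problem; see Remark \ref{Remark:sharp}.

We briefly describe the proof. Exactness provides maps $\theta:I(S)\to I(S)$ that
factor through matrix algebras and approximate the identity on $S$. Their ranges are
not nested, and they need not be exact. We first correct $\theta$ inside a
finite-dimensional subalgebra of $I(S)$, so that the identity map of its range also
factors approximately through a matrix algebra. This step combines the excision of
pure states of Akemann, Anderson and Pedersen \cite{aap} with Arveson's method of
gluing completely positive maps along a quasicentral approximate unit \cite{arveson}.
We then form infinite compositions of the corrected maps, whose ranges are nested by
construction. These compositions need not converge in norm, and they may move the
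earlier ranges by a large amount. The key observation is that, because $I(S)$ is an
essential extension, a finite subset of $S$ is enough to protect each of the
approximate factorizations from all the later maps.

There are two further sections. In Section \ref{Section:main} we
recall the necessary terminology and prove the main theorem. In Section
\ref{Section:consequences} we draw consequences for the weak expectation property,
von Neumann algebras, C*-algebras and operator spaces.

We abbreviate ``unital completely positive'' to \emph{ucp}. Inclusions of operator
systems are unital complete order embeddings. We write $M_k$ for $M_k(\mathbb{C})$,
$\phi_k$ for the $k$-th amplification of a linear map $\phi$, and $\Ball(S)$ for the
closed unit ball of $S$. Composition of maps is denoted by juxtaposition. For a
positive contraction $h$ in a unital C*-algebra we set $h^{\sharp}=(1-h^2)^{1/2}$.

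\section{Nuclear extensions of exact operator systems}\label{Section:main}

\subsection{Exactness and the injective envelope}

We call a map $\theta:S\to T$ between operator systems \emph{factorable} if
$\theta=\psi\alpha$ for ucp maps $\alpha:S\to D$ and $\psi:D\to T$, where $D$ is a
finite-dimensional C*-algebra. One can always take $D$ to be a full matrix algebra.
An operator system is \emph{nuclear} if its identity map is a point-norm limit of
factorable maps. An operator system $S\subset B(H)$ is \emph{exact} if the inclusion
map is such a limit. This does not depend on the representation, and it agrees with
the other usual definitions; see \cite[Section 5]{kptt} and \cite{bo}. Subsystems of
nuclear operator systems are exact. By Arveson's extension theorem, if $S$ is exact
and $T\supset S$ is injective, then there are factorable maps $T\to T$ converging to
the identity pointwise on $S$.

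An inclusion $S\subset T$ is \emph{essential} if every ucp map on $T$ that restricts
to a complete order embedding on $S$ is a complete order embedding. It is
\emph{rigid} if the identity is the only ucp map $T\to T$ fixing $S$ pointwise. The
injective envelope $I(S)$ is an injective C*-algebra containing $S$, and the
inclusion $S\subset I(S)$ is essential and rigid; see \cite{hamana} and
\cite[Chapter 15]{paulsen}. By injectivity, $S\subset N$ is then essential and rigid
for every intermediate operator system $N$.

An injective C*-algebra $B$ is monotone complete, so its maximal abelian subalgebras
have extremally disconnected spectrum. Consequently, for $h\in B^+$ and $t>0$ there
is a projection $r\in B$ such that
\begin{equation}\label{eq:spectral}
\|hr\|\le t\qquad\text{and}\qquad t(1-r)\le h .
\end{equation}
Indeed, one can take the characteristic function of the closure of $\{h<t\}$.

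The following lemma records a consequence of essentiality. It says that a
matrix-valued map on a finite-dimensional subsystem of $I(S)$ can be approximately
recovered after applying any ucp map that almost fixes a large enough part of $S$.

\begin{lemma}\label{Lemma:recover}
Let $S$ be a separable operator system, $V\subset I(S)$ a finite-dimensional operator
subsystem, $\alpha:I(S)\to M_k$ a ucp map, and $\varepsilon>0$. There are a finite set
$F\subset\Ball(S)$ and $\delta>0$ with the following property. If
$\Lambda:I(S)\to I(S)$ is ucp and $\|\Lambda(x)-x\|\le\delta$ for $x\in F$, then there
is a ucp map $\beta:I(S)\to M_k$ such that
$\|(\beta\Lambda-\alpha)|_V\|\le\varepsilon$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence $(\Lambda^{(n)})$ of ucp maps, converging to the
identity pointwise on $S$, none of which admits such a map $\beta$. Fix a free
ultrafilter $\mathcal{U}$ on $\mathbb{N}$. The sequence defines a ucp map from $I(S)$
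to its norm ultrapower, whose restriction to $S$ is the diagonal embedding. By
essentiality this map is completely isometric. Hence
$\lim_{\mathcal{U}}\|\Lambda^{(n)}_k(y)\|=\|y\|$ for $y\in M_k(V)$. The convergence is
uniform on the unit sphere of $M_k(V)$, which is compact. Thus some
$\Lambda=\Lambda^{(n)}$ satisfies
\[
\|y\|\le(1+\varepsilon/2)\,\|\Lambda_k(y)\|\qquad\text{for all }y\in M_k(V).
\]
The map $\phi=\alpha(\Lambda|_V)^{-1}:\Lambda(V)\to M_k$ is unital and selfadjoint. By
Smith's lemma \cite[Proposition 8.11]{paulsen} we have
$\|\phi\|_{\mathrm{cb}}=\|\phi_k\|\le1+\varepsilon/2$. A unital selfadjoint map $\phi$
from an operator system to $M_k$ lies within distance $2(\|\phi\|_{\mathrm{cb}}-1)$ of
a ucp map \cite[Corollary B.9]{bo}. Extending such a ucp map to $I(S)$ gives $\beta$
with $\|(\beta\Lambda-\alpha)|_V\|\le\varepsilon$, which is a contradiction.
\end{proof}

\subsection{Noncommutative order}

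Set $\sigma=1_n\oplus(-1_n)\in M_{2n}$. An element $x\in M_{2n}(T)_{\sa}$ is
\emph{$\sigma$-positive} if $\sum_i\gamma_i^*x\gamma_i\ge0$ whenever
$\gamma_1,\dots,\gamma_\ell\in M_{2n,m}(\mathbb{C})$ satisfy
$\sum_i\gamma_i^*\sigma\gamma_i=0$. The operator system $T$ has the \emph{matricial
Riesz separation property} \cite{wittstock} if, for every $n$ and every
$\sigma$-positive $x$, there is $v\in T_{\sa}$ with $v\otimes\sigma\le x$. It is proved
in \cite{lupini} that $T$ is nuclear if and only if $T$ is exact and $M_q(T)$ has this
property for every $q\in\mathbb{N}$.

Essential extensions can be described in the same intrinsic language.

\begin{definition}\label{Definition:dense}
Let $S\subset T$ be operator systems and $y\in M_n(T)_{\sa}$. A \emph{majorant} of $y$
in $S$ is an element $s\in M_m(S)_{\sa}$, for some $m\in\mathbb{N}$, such that
$\sum_i\gamma_i^*y\gamma_i\le s$ for some
$\gamma_1,\dots,\gamma_\ell\in M_{n,m}(\mathbb{C})$. We say that $S$ is
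\emph{matricially order dense} in $T$ if, for every $n$, an element of $M_n(T)_{\sa}$
is positive as soon as all of its majorants in $S$ are positive.
\end{definition}

The next statement is a direct application of Wittstock's Hahn--Banach theorem.

\begin{proposition}\label{Proposition:dense}
An inclusion $S\subset T$ is essential if and only if $S$ is matricially order dense
in $T$.
\end{proposition}

\begin{proof}
Suppose that $S$ is matricially order dense, and let $\phi$ be a ucp map on $T$ that
is a complete order embedding on $S$. If $y\in M_n(T)_{\sa}$ and $\phi_n(y)\ge0$, then
every majorant $s$ of $y$ satisfies $\phi_m(s)\ge0$, and so $s\ge0$. Hence $y\ge0$.
Thus $\phi$ is a complete order embedding.

Conversely, suppose that the inclusion is essential and that all the majorants of
$y\in M_n(T)_{\sa}$ are positive. Represent $S\subset B(H)$. Let $C_m$ be the cone of
elements $t+\sum_i\gamma_i^*y\gamma_i$ with $t\in M_m(T)^+$ and
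$\gamma_i\in M_{n,m}(\mathbb{C})$. For $v\in M_m(T)_{\sa}$ set
\[
\Theta_m(v)=\{s\in M_m(S)_{\sa}: s-v\in C_m\}.
\]
These sets are nonempty, and they satisfy
$\Theta_m(u)+\Theta_m(v)\subset\Theta_m(u+v)$ and
$\gamma^*\Theta_m(v)\gamma\subset\Theta_{m'}(\gamma^*v\gamma)$ for
$\gamma\in M_{m,m'}(\mathbb{C})$. By assumption $\Theta_m(0)$ consists of positive
elements. So $\Theta$ is a matrix sublinear functional with values in $B(H)$. By
\cite[Satz 2.3.1]{wittstock} there is a selfadjoint linear map $\phi:T\to B(H)$ such
that $\phi_m(v)\le s$ whenever $s\in\Theta_m(v)$. Taking $v=s=\pm x$ with
$x\in S_{\sa}$ shows that $\phi$ is the identity on $S$. Taking $v\in-C_m$ and $s=0$
shows that $\phi$ is completely positive and that $\phi_n(y)\ge0$. By essentiality,
$y\ge0$.
\end{proof}

\subsection{Finite-dimensional approximations in injective C*-algebras}

Throughout this subsection $B$ is an injective C*-algebra. We consider representations
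$\pi=\pi_1\oplus\dots\oplus\pi_m$ of $B$, where the $\pi_i$ are pairwise inequivalent
irreducible representations on Hilbert spaces $H_i$. We call these \emph{finite atomic}
representations. In this case $\pi(B)''=\bigoplus_iB(H_i)$. By Kadison's transitivity
theorem \cite[Theorem 2.8.3]{dixmier}, for $a\in\pi(B)''$ and a finite-dimensional
subspace of $\bigoplus_iH_i$ there is $x\in B$ such that $\pi(x)=a$ and $\pi(x)^*=a^*$
on that subspace.

The first lemma is a matricial form of the excision theorem of \cite{aap}. It places a
copy of a finite-dimensional corner of $\pi(B)''$ inside $B$.

\begin{lemma}\label{Lemma:excision}
Let $\pi$ be a finite atomic representation of $B$, let $q\in\pi(B)''$ be a nonzero
finite-rank projection, and set $D=q\pi(B)''q$. For every finite $G\subset B$ and
$\delta>0$ there are a (not necessarily unital) $*$-homomorphism $j:D\to B$ and a ucp
map $\alpha:B\to D$ such that $\alpha j=\id_D$ and, for $y\in G$,
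\[
\|\alpha(y)-q\pi(y)q\|<\delta\qquad\text{and}\qquad
\|j(q)\,y\,j(q)-j(q\pi(y)q)\|<\delta .
\]
\end{lemma}

\begin{proof}
We may assume that $qH_i\ne0$ for every $i$. Fix an orthonormal basis
$\xi_{i,1},\dots,\xi_{i,n_i}$ of $qH_i$. This identifies $D$ with the block diagonal
subalgebra $\bigoplus_iM_{n_i}$ of $M_n$, where $n=\sum_in_i$. Set $\xi_i=\xi_{i,1}$,
let $\omega_i$ be the corresponding vector state of $B$, and let
$L_i=\{x\in B:\pi(x)\xi_i=0\}$.

We first note that, for $y\in B$ and all indices $i,l$,
\begin{equation}\label{eq:kernel}
y_0:=y-\langle\pi(y)\xi_l,\xi_i\rangle1\in L_l+L_i^*.
\end{equation}
Indeed, $\pi(y_0)\xi_l$ is orthogonal to $\xi_i$. Hence the operator
$a=\langle\,\cdot\,,\xi_l\rangle\,\pi(y_0)\xi_l\in B(H_l)$ satisfies
$a\xi_l=\pi(y_0)\xi_l$ and $a^*\xi_i=0$. By transitivity there is $x\in B$ with
$\pi(x)\xi_l=\pi(y_0)\xi_l$ and $\pi(x)^*\xi_i=0$. Then $y_0=(y_0-x)+x$ is the required
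decomposition.

Choose $x_{i,s}\in B$ with $\pi(x_{i,s})\xi_i=\xi_{i,s}$. Fix a decomposition
\eqref{eq:kernel} for each of the elements $x_{i,s}^*yx_{l,t}$ with $y\in G\cup\{1\}$.
Let $h_i$ be the sum of $z^*z$ over the finitely many $z\in L_i$ that occur, either
directly or through their adjoints. Then $\omega_i(h_i)=0$. Given $\eta>0$, apply
\eqref{eq:spectral} to $h_i$ and $t=\eta^2$. This gives a projection $r_i\in B$ such
that $\omega_i(r_i)=1$ and $\|zr_i\|\le\eta$ for each of these $z$. Therefore
\begin{equation}\label{eq:entries}
\big\|r_ix_{i,s}^*yx_{l,t}r_l-\langle\pi(y)\xi_{l,t},\xi_{i,s}\rangle\,r_ir_l\big\|
\le2\eta\qquad(y\in G\cup\{1\}),
\end{equation}
where the scalar coefficient vanishes if $i\ne l$.

Let $X\in M_{1,n}(B)$ be the row with entries $x_{i,s}r_i$. Let $R\in M_n(B)$ be the
diagonal projection whose $(i,s)$-th diagonal entry is $r_i$. It commutes with the
scalar matrices in $D$. By \eqref{eq:entries},
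\[
\|X^*yX-(q\pi(y)q)R\|\le2n\eta\qquad(y\in G\cup\{1\}).
\]
In particular $\|X^*X-R\|\le2n\eta$. If $\eta$ is small enough, then $X^*X$ is
invertible in $RM_n(B)R$, and $W=X(X^*X)^{-1/2}$ satisfies $W^*W=R$ and
\begin{equation}\label{eq:W}
\|W^*yW-(q\pi(y)q)R\|<\delta\qquad(y\in G).
\end{equation}
Let $\Omega:M_n(B)\to D$ be the ucp map that applies $\omega_i$ to the entries of the
$i$-th diagonal block and discards the other blocks. Then $\Omega(dR)=d$ for $d\in D$.
Define
\[
j(d)=WdW^*\qquad\text{and}\qquad\alpha(y)=\Omega(W^*yW).
\]
Then $j$ is a $*$-homomorphism, $\alpha$ is ucp, and $\alpha j=\id_D$. The two
estimates follow by applying $\Omega$ and $W(\cdot)W^*$ to \eqref{eq:W}.
\end{proof}

The second lemma is the correction step described in the introduction. The essential
point is that the inequality $\|\theta'\theta-\theta\|\le\varepsilon$ is an estimate on
the whole unit ball of $B$.

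\begin{lemma}\label{Lemma:correction}
Let $F\subset\Ball(B)$ be finite and $\varepsilon>0$. Suppose that there is a
factorable map $\theta_0:B\to B$ with $\|\theta_0(x)-x\|<\varepsilon$ for $x\in F$.
Then there are factorable maps $\theta,\theta':B\to B$ such that
\[
\|\theta(x)-x\|\le2\varepsilon\quad\text{for }x\in F,\qquad\text{and}\qquad
\|\theta'\theta-\theta\|\le\varepsilon .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a compression.} We claim that there are a finite atomic
representation $\pi$, a finite-rank projection $p\in\pi(B)''$, and a ucp map
$\psi:p\pi(B)''p\to B$ such that
\begin{equation}\label{eq:compression}
\|\psi(p\pi(x)p)-x\|<\varepsilon\qquad(x\in F).
\end{equation}
Write $\theta_0=\psi_0\alpha_0$ with $\alpha_0:B\to M_k$. Represent $B$ faithfully on
a Hilbert space $K$ by taking one irreducible representation from each equivalence
class. The map $\alpha_0$ is a point-norm limit of restrictions of normal ucp maps
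$B(K)\to M_k$ \cite[Corollary 1.6.3]{bo}. So we may assume that $\alpha_0$ is defined
and normal on $B(K)$. The finite-rank projections $p\in B''$ increase strongly to $1$.
For each of them fix a state $\tau_p$ of $pB''p$, and define a ucp map on $pB''p$ by
\[
\gamma_p(d)=\alpha_0(d)+\tau_p(d)\,(1-\alpha_0(p)).
\]
Then $\gamma_p(pxp)\to\alpha_0(x)$ for $x\in B$. Thus $\psi=\psi_0\gamma_p$ satisfies
\eqref{eq:compression} for $p$ large. Since $p$ is supported on finitely many
irreducible summands, the claim follows.

\emph{Step 2: two cutoffs.} Let $Y$ be a finite $\varepsilon/4$-net in the compact set
$\psi(\Ball(p\pi(B)''p))$, and let $G=F\cup Y\cup F^*\cup Y^*\subset\Ball(B)$. By
polynomial approximation there is $\eta>0$ such that, for a positive contraction $h$
and a contraction $y$ in any unital C*-algebra,
\begin{equation}\label{eq:split}
\|hy-yh\|<\eta\quad\Longrightarrow\quad
\|y-hyh-h^\sharp yh^\sharp\|<\varepsilon/4 .
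\end{equation}
The finite-rank projections of $\pi(B)''$ that dominate a given one form an approximate
unit for the ideal of compact operators in $\pi(B)''$. Their convex hull contains a
quasicentral approximate unit \cite[Theorem 1]{arveson}. Using this twice, we find
finite-rank positive contractions $e,g\in\pi(B)''$ such that
\[
ep=p,\qquad ge=e,\qquad\text{and}\qquad
\|c\pi(y)-\pi(y)c\|<\eta/2\quad\text{for }c\in\{e,g\},\ y\in G .
\]
Let $q\in\pi(B)''$ be the projection onto the span of the ranges of $g$ and of
$\pi(y)g$ for $y\in G$, and set $D=q\pi(B)''q$. Then $p,e,g\in D$, and $\pi(y)c\in D$
for $c\in\{e,g\}$ and $y\in G$.

\emph{Step 3: moving the cutoffs into $B$.} Apply Lemma \ref{Lemma:excision} to $q$,
the set $G\cup\{y^*y:y\in G\}$, and a small $\delta>0$, to obtain $j$ and $\alpha$. Fix
$c\in\{e,g\}$ and $y\in G$. We have
\[
\|(1-j(q))\,y\,j(c)\|^2=\|j(c)\,y^*y\,j(c)-j(c)\,y^*j(q)y\,j(c)\| .
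\]
The first term on the right is within $\delta$ of $j(c\pi(y^*y)c)$. The second is
within $2\delta$ of $j(c\pi(y)^*q\pi(y)c)$, which is the same element because
$q\pi(y)c=\pi(y)c$. It follows that
\[
\|y\,j(c)-j(\pi(y)c)\|\le\delta+\sqrt{3\delta}.
\]
Applying this to $y^*$ and taking adjoints gives the same bound for
$\|j(c)y-j(c\pi(y))\|$. So $\|j(c)y-yj(c)\|<\eta$ if $\delta$ is small. Moreover
$\|j(c)yj(c)-j(c\alpha(y)c)\|\le2\delta$.

For $c\in\{e,g\}$ define a linear map $\Delta_c:B\to B$ by
\[
\Delta_c(y)=y-j(c\alpha(y)c)-j(c)^\sharp\,y\,j(c)^\sharp .
\]
It is the difference of two ucp maps, so $\|\Delta_c\|\le2$. In view of
\eqref{eq:split} and \eqref{eq:compression}, we can fix $\delta$ so small that
\begin{equation}\label{eq:delta}
\|\Delta_c(y)\|<\varepsilon/2\quad(c\in\{e,g\},\ y\in G)\qquad\text{and}\qquad
\|\psi(p\alpha(x)p)-x\|<\varepsilon\quad(x\in F).
\end{equation}

\emph{Step 4: the two maps.} For $c\in\{e,g\}$ and $x\in B$ set
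\[
\theta_c(x)=j(c\alpha(x)c)+j(c)^\sharp\,\psi(p\alpha(x)p)\,j(c)^\sharp .
\]
This is the composition of $\alpha$ with a ucp map $D\to B$, so $\theta_c$ is
factorable. We show that $\theta=\theta_e$ and $\theta'=\theta_g$ have the required
properties. First,
\[
x-\theta_e(x)=\Delta_e(x)+j(e)^\sharp\big(x-\psi(p\alpha(x)p)\big)j(e)^\sharp ,
\]
and for $x\in F$ this has norm at most $2\varepsilon$ by \eqref{eq:delta}.

Now let $x\in\Ball(B)$ be arbitrary, and set $v=\psi(p\alpha(x)p)$. Since
$\alpha j=\id_D$, the algebra $j(D)+\mathbb{C}1$ lies in the multiplicative domain of
$\alpha$. Hence
\[
\alpha(\theta_e(x))=e\alpha(x)e+e^\sharp\alpha(v)e^\sharp ,
\]
where $e^\sharp$ is computed in $D$. As $ep=p$ and $e^\sharp p=0$, we obtain
$p\alpha(\theta_e(x))p=p\alpha(x)p$. The relation $ge=eg=e$ shows that $g$ commutes
with $e^\sharp$, and that
$j(e)^\sharp j(g)^\sharp=j(g)^\sharp j(e)^\sharp=j(g)^\sharp$. Also
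$j(e^\sharp de^\sharp)=j(e)^\sharp j(d)j(e)^\sharp$ for $d\in D$. Therefore
\begin{align*}
\theta_g(\theta_e(x))
&=j\big(g\,[\,e\alpha(x)e+e^\sharp\alpha(v)e^\sharp\,]\,g\big)
 +j(g)^\sharp\,v\,j(g)^\sharp\\
&=j(e\alpha(x)e)
 +j(e)^\sharp\big[\,j(g\alpha(v)g)+j(g)^\sharp\,v\,j(g)^\sharp\,\big]j(e)^\sharp\\
&=\theta_e(x)-j(e)^\sharp\,\Delta_g(v)\,j(e)^\sharp .
\end{align*}
The element $v$ is within $\varepsilon/4$ of $Y$. By \eqref{eq:delta} we get
$\|\Delta_g(v)\|\le\varepsilon/2+2\cdot\varepsilon/4=\varepsilon$, as required.
\end{proof}

\subsection{The proof of the main theorem}

We can now characterize exactness by the existence of a nuclear completion.

\begin{theorem}\label{Theorem:main}
For a separable operator system $S$, the following are equivalent:
\begin{enumerate}
\item $S$ is exact;
\item there is a separable nuclear operator system $N$ with $S\subset N\subset I(S)$;
\item for every injective operator system $T\supset S$ there is a nuclear operator
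system $N$ with $S\subset N\subset T$;
\item $S$ is matricially order dense in a nuclear operator system;
\item $S$ is matricially order dense in an exact operator system $N$ such that $M_q(N)$
has the matricial Riesz separation property for every $q\in\mathbb{N}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): Write $I=I(S)$, and fix a dense sequence $(s_n)$ in $\Ball(S)$. We
recursively choose finite sets $F_n\subset\Ball(S)$, numbers $\varepsilon_n>0$, and
factorable maps $\theta_n,\theta_n':I\to I$. Start with $F_1=\{s_1\}$ and
$\varepsilon_1=1$.

Suppose that $F_n$ and $\varepsilon_n$ have been chosen. Since $S$ is exact and $I$ is
injective, Lemma \ref{Lemma:correction} provides $\theta_n$ and $\theta_n'$ such that
\begin{equation}\label{eq:choice}
\|\theta_n(x)-x\|\le\varepsilon_n\quad(x\in F_n)\qquad\text{and}\qquad
\|\theta_n'\theta_n-\theta_n\|\le\varepsilon_n .
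\end{equation}
Write $\theta_n'=\psi_n\alpha_n$ with ucp maps $\alpha_n:I\to M_{k_n}$ and
$\psi_n:M_{k_n}\to I$. The range $\theta_n(I)$ is a finite-dimensional operator system.
Apply Lemma \ref{Lemma:recover} to $\theta_n(I)$, $\alpha_n$ and $\varepsilon_n$, to
obtain a finite set $E_n\subset\Ball(S)$ and $\delta_n>0$. Set
\[
F_{n+1}=F_n\cup E_n\cup\{s_{n+1}\}\qquad\text{and}\qquad
\varepsilon_{n+1}=\tfrac12\min\{\varepsilon_n,\delta_n\}.
\]
This completes the recursion.

By injectivity there is a ucp map $\Phi:\ell^\infty(I)/c_0(I)\to I$ that sends the class
of each constant sequence to its value. Define ucp maps $\Lambda_n:I\to I$ by
\[
\Lambda_n(x)=\Phi\Big(\big(\theta_m\theta_{m-1}\cdots\theta_n(x)\big)_{m\ge n}\Big).
\]
Finitely many terms of a sequence do not affect its class. So the definition makes
sense, and
\begin{equation}\label{eq:nested}
\Lambda_n=\Lambda_{n+1}\theta_n .
\end{equation}
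For $x\in F_n$ and $m\ge n$, a telescoping sum and \eqref{eq:choice} give
\[
\|\theta_m\cdots\theta_n(x)-x\|\le\sum_{i=n}^m\|\theta_i(x)-x\|\le2\varepsilon_n .
\]
Consequently
\begin{equation}\label{eq:close}
\|\Lambda_n(x)-x\|\le2\varepsilon_n\qquad(x\in F_n).
\end{equation}
By \eqref{eq:nested}, the ranges $\Lambda_n(I)$ form an increasing sequence of
finite-dimensional operator subsystems of $I$. Let $N$ be the closure of their union.
It is separable, and it contains $S$ by \eqref{eq:close}.

It remains to show that $N$ is nuclear. By \eqref{eq:close}, the map $\Lambda_{n+1}$
moves each element of $E_n$ by at most $2\varepsilon_{n+1}\le\delta_n$. By the choice of
$E_n$ and $\delta_n$, there is a ucp map $\beta_n:I\to M_{k_n}$ such that
\[
\|(\beta_n\Lambda_{n+1}-\alpha_n)\theta_n\|\le\varepsilon_n .
\]
Set $\rho_n=\Lambda_{n+1}\psi_n\beta_n$. This is a factorable map from $I$ to $N$,
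because $\Lambda_{n+1}\psi_n$ is a ucp map from $M_{k_n}$ to $N$. Using
\eqref{eq:nested} we compute
\[
\rho_n\Lambda_n-\Lambda_n
=\Lambda_{n+1}\big[\,\psi_n(\beta_n\Lambda_{n+1}-\alpha_n)\theta_n
 +(\theta_n'\theta_n-\theta_n)\,\big].
\]
Hence $\|\rho_n\Lambda_n-\Lambda_n\|\le2\varepsilon_n$. For $i<n$ we have
$\Lambda_i=\Lambda_n\theta_{n-1}\cdots\theta_i$, so that
$\|\rho_n\Lambda_i-\Lambda_i\|\le2\varepsilon_n$ as well. Thus $\rho_n(x)\to x$ for
every $x\in\bigcup_i\Lambda_i(I)$, and therefore for every $x\in N$. This shows that $N$
is nuclear.

(2)$\Rightarrow$(3): The inclusion $S\subset T$ extends to a ucp map $N\to T$. Since
$S\subset N$ is essential, this map is a complete order embedding.

(2)$\Rightarrow$(4): This follows from Proposition \ref{Proposition:dense}.

(4)$\Leftrightarrow$(5): This is the characterization of nuclearity from \cite{lupini}
recalled above.

Finally, each of (3) and (4) implies (1), since subsystems of nuclear operator systems
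are exact.
\end{proof}

\section{Some consequences}\label{Section:consequences}

\subsection{The weak expectation property and von Neumann algebras}

An operator system $T$ has the \emph{weak expectation property} if, for every inclusion
$E\subset F$, each ucp map $E\to T$ extends to a ucp map $F\to T^{**}$; see
\cite{kptt,lupini}. The system $N$ of Theorem \ref{Theorem:main}(2) depends only on $S$.
The next corollary shows that it is present in every ambient space in which $S$ admits
matricial approximations.

\begin{corollary}\label{Corollary:ambient}
Let $S$ be a separable exact operator system, and let $N$ be as in Theorem
\ref{Theorem:main}(2).
\begin{enumerate}
\item If $T\supset S$ has the weak expectation property, then the inclusion of $S$
extends to a complete order embedding $N\to T^{**}$.
\item If $M\supset S$ is a von Neumann algebra, then the following are equivalent:
\begin{enumerate}
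\item the inclusion $S\subset M$ is a point-weak* limit of factorable maps;
\item the inclusion extends to a complete order embedding $N\to M$;
\item there is a nuclear operator system between $S$ and $M$.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
Since $S\subset N$ is essential, any ucp extension to $N$ of a complete order embedding
of $S$ is a complete order embedding. This proves (1). For (a)$\Rightarrow$(b), extend
the approximating factorable maps to $N$ by Arveson's theorem, and take a point-weak*
cluster point. The implications (b)$\Rightarrow$(c)$\Rightarrow$(a) are clear.
\end{proof}

For example, every separable exact operator subsystem of the hyperfinite
$\mathrm{II}_1$ factor, or of $\prod_nM_n$, lies in a nuclear operator subsystem of the
same algebra.

\subsection{C*-algebras}

Although $N$ is constructed without reference to the product of $I(S)$, it respects
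the products that are already present in $S$. This is a standard multiplicative domain
argument.

\begin{lemma}\label{Lemma:bimodule}
Let $N$ be a nuclear operator subsystem of a unital C*-algebra $B$, and let $A$ be a
C*-subalgebra of $B$ contained in $N$. Then $AN\subset N$ and $NA\subset N$.
\end{lemma}

\begin{proof}
By Arveson's theorem there are ucp maps $\rho_i:B\to N$ converging to the identity
pointwise on $N$. For $a\in A$ and $x\in N$, the Schwarz inequality gives
\[
\|\rho_i(ax)-\rho_i(a)\rho_i(x)\|
\le\|\rho_i(aa^*)-\rho_i(a)\rho_i(a)^*\|^{1/2}\,\|x\|\longrightarrow0 .
\]
Thus $ax=\lim_i\rho_i(ax)\in N$. The other inclusion follows by taking adjoints.
\end{proof}

A unital C*-algebra is a C*-subalgebra of its injective envelope, and the injective
envelope of a nonunital C*-algebra is by definition that of its unitization. Theorem
\ref{Theorem:main} and Lemma \ref{Lemma:bimodule} therefore give the following.

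\begin{corollary}\label{Corollary:algebras}
For every separable exact C*-algebra $A$ there is a separable nuclear operator system
$N$ with $A\subset N\subset I(A)$ that is an $A$-subbimodule of $I(A)$. The identity is
the only ucp map $N\to N$ that fixes $A$ pointwise.
\end{corollary}

\begin{remark}\label{Remark:sharp}
In Theorem \ref{Theorem:main} one cannot require $N$ to be a C*-algebra. Indeed,
Kirchberg and Wassermann \cite{kw} constructed a separable nuclear operator system that
does not embed in any nuclear C*-algebra.

Whether one can require this in Corollary \ref{Corollary:algebras} is Ozawa's
conjecture. To see what it entails, let $C$ be a separable unital exact quasidiagonal
C*-algebra. Choose ucp maps $\phi^{(n)}:C\to M_{k_n}$ that are asymptotically
multiplicative and asymptotically isometric, and set
\[
A=\{(\phi^{(n)}(c))_n:c\in C\}+\bigoplus_nM_{k_n}\subset\prod_nM_{k_n}.
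\]
This is an extension of $C$ by a nuclear ideal with a ucp splitting, so $A$ is exact.
The algebra $\prod_nM_{k_n}$ is injective and rigid over $A$, so it equals $I(A)$. If
$N$ is a nuclear C*-algebra between the two, then $N/\bigoplus_nM_{k_n}$ is nuclear,
contains $C$, and is quasidiagonal by the Choi--Effros lifting theorem. Thus the
conjecture implies that every separable exact quasidiagonal C*-algebra embeds in a
nuclear quasidiagonal one. This is a weak form of a positive answer to the AF embedding
problem \cite[Problem 1.1]{schafhauser}, and we know no proof of it. Corollary
\ref{Corollary:algebras} applies to these algebras $A$ as it does to all others.
\end{remark}

\subsection{Operator spaces}

An operator space $X\subset B(H)$ is \emph{$1$-exact} if the inclusion is a point-norm
limit of maps that factor through matrix algebras by complete contractions. It is
\emph{nuclear} if its identity map is such a limit \cite{eor}. Effros, Ozawa and Ruan
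\cite{eor} showed that a separable $1$-exact operator space embeds in a nuclear one. The
nuclear space can in fact be found inside the injective envelope $I(X)$.

\begin{corollary}
A separable operator space $X$ is $1$-exact if and only if there is a nuclear operator
space $Z$ with $X\subset Z\subset I(X)$.
\end{corollary}

\begin{proof}
Subspaces of nuclear operator spaces are $1$-exact. Conversely, suppose that
$X\subset B(H)$ is $1$-exact, and consider the Paulsen system
\[
S=\begin{bmatrix}\mathbb{C}&X\\X^*&\mathbb{C}\end{bmatrix}\subset M_2(B(H)).
\]
By \cite[Lemma 8.1]{paulsen} and Arveson's theorem, complete contractions
$X\to M_k\to B(H)$ induce ucp maps $S\to M_{2k}\to M_2(B(H))$. Hence $S$ is exact. Let
$N$ be as in Theorem \ref{Theorem:main}(2). The first diagonal matrix unit $p\in S$ is a
projection in $I(S)$, and $pI(S)(1-p)$ is the injective envelope of $X=pS(1-p)$; see
\cite[4.4.2]{blm}. By Lemma \ref{Lemma:bimodule}, applied to
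$\mathbb{C}p+\mathbb{C}(1-p)$, the space $Z=pN(1-p)$ is contained in $N$. It is thus the
range of a completely contractive projection on $N$, and so it is a nuclear operator
space. Clearly $X\subset Z\subset I(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aap}
C.~A. Akemann, J.~Anderson, and G.~K. Pedersen, \emph{Excising states of C*-algebras},
Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{arveson}
W.~Arveson, \emph{Notes on extensions of C*-algebras}, Duke Math. J. \textbf{44} (1977),
329--355.

\bibitem{blm}
D.~P. Blecher and C.~Le Merdy, \emph{Operator algebras and their modules: an operator
space approach}, Oxford University Press, 2004.

\bibitem{bo}
N.~P. Brown and N.~Ozawa, \emph{C*-algebras and finite-dimensional approximations},
Graduate Studies in Mathematics, vol.~88, American Mathematical Society, 2008.

\bibitem{dixmier}
J.~Dixmier, \emph{C*-algebras}, North-Holland, 1977.

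\bibitem{effros}
E.~G. Effros, \emph{Aspects of noncommutative order}, C*-algebras and applications to
physics, Lecture Notes in Mathematics, vol. 650, Springer, 1978, pp.~1--40.

\bibitem{eor}
E.~G. Effros, N.~Ozawa, and Z.-J. Ruan, \emph{On injectivity and nuclearity for operator
spaces}, Duke Math. J. \textbf{110} (2001), 489--521.

\bibitem{hamana}
M.~Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci.
\textbf{15} (1979), 773--785.

\bibitem{kk}
M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced C*-algebras of discrete groups},
J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem{kptt}
A.~S. Kavruk, V.~I. Paulsen, I.~G. Todorov, and M.~Tomforde, \emph{Quotients, exactness,
and nuclearity in the operator system category}, Adv. Math. \textbf{235} (2013),
321--360.

\bibitem{ks}
M.~Kennedy and E.~Shamovich, \emph{Noncommutative Choquet simplices}, Math. Ann.
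\textbf{382} (2022), 1591--1629.

\bibitem{kp}
E.~Kirchberg and N.~C. Phillips, \emph{Embedding of exact C*-algebras in the Cuntz
algebra $\mathcal{O}_2$}, J. Reine Angew. Math. \textbf{525} (2000), 17--53.

\bibitem{kw}
E.~Kirchberg and S.~Wassermann, \emph{C*-algebras generated by operator systems},
J. Funct. Anal. \textbf{155} (1998), 324--351.

\bibitem{lupini}
M.~Lupini, \emph{An intrinsic order-theoretic characterization of the weak expectation
property}, Integral Equations Operator Theory \textbf{90} (2018); arXiv:1708.03701.

\bibitem{lupini-fraisse}
M.~Lupini, \emph{Fra\"{\i}ss\'e limits in functional analysis}, Adv. Math. \textbf{338}
(2018), 93--174.

\bibitem{ozawa}
N.~Ozawa, \emph{Boundaries of reduced free group C*-algebras}, Bull. London Math. Soc.
\textbf{39} (2007), 35--38.

\bibitem{paulsen}
V.~I. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge Studies in
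Advanced Mathematics, vol.~78, Cambridge University Press, 2002.

\bibitem{schafhauser}
C.~Schafhauser, \emph{On the AF embedding problem}, arXiv:2611.27471 (2026).

\bibitem{wittstock}
G.~Wittstock, \emph{Ein operatorwertiger Hahn-Banach Satz}, J. Funct. Anal. \textbf{40}
(1981), 127--150.

\end{thebibliography}

\end{document}
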